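\documentclass{article}
\usepackage{latexsym,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\rin}{\rho^{\rm in}}
\newcommand{\prad}{\phi_{\rm rad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\prf}{\noindent{\it Proof: }}
\newcommand{\prfe}{\hfill$\Box$\par\medskip}

\title{The non-relativistic limit of the Nordstr\"om-Vlasov system:\\ sharp rates, large times and unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the speed of light $c$ tends to infinity, solutions of the Nordstr\"om-Vlasov system with prepared field data are known to converge, for a short time, to solutions of the Vlasov-Poisson system. We prove convergence on every bounded time interval, for matter data of any size, with the optimal error $c^{-2}$. If the Newtonian density decays at least like $t^{-\kappa}$ with $\kappa>2$, the fields converge uniformly for all times, and the error in the distribution function is exactly of order $\min\{1,t/c^2\}$ for large $t$. We also find the largest size of the field data which leaves the limit unchanged. At that size the limit solves the Vlasov-Poisson system with an explicitly modified initial datum.
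\end{abstract}

\section{Introduction}

A galaxy is commonly described as a gas of stars which interact only through their common gravitational field. In Newtonian gravity this leads to the Vlasov-Poisson system
\begin{gather}
\partial_tf_\infty+p\cdot\nabla_xf_\infty-\nabla_xU\cdot\nabla_pf_\infty=0,\label{VP1}\\
U(t,x)=-\int\frac{\rho_\infty(t,y)}{|x-y|}\,dy,\qquad \rho_\infty=\int f_\infty\,dp,\label{VP2}
\end{gather}
where $f_\infty(t,x,p)\geq0$ is the density of stars with position $x\in\R^3$ and momentum $p\in\R^3$. Every non-negative datum in $C^1_c(\R^6)$ has a unique global classical solution. On bounded time intervals the support of $f_\infty$, its first derivatives and $\nabla_x^2U$ are bounded \cite{Pf,Re}.

If Newton's theory is replaced by Nordstr\"om's relativistic scalar theory of gravity, one arrives at the Nordstr\"om-Vlasov system \cite{C1,CR}:
\begin{align}
&-\partial_t^2\phi+c^2\Delta_x\phi=4\pi\mu,\qquad \mu=\int\gamma^{-1}f\,dp,\label{NV1}\\
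&Sf-\big[(S\phi)\,p+c^2\gamma^{-1}\nabla_x\phi\big]\cdot\nabla_pf=4(S\phi)f.\label{NV2}
\end{align}
Here $c$ is the speed of light and
\[
\gamma=\sqrt{1+c^{-2}|p|^2},\qquad \widehat p=p/\gamma,\qquad S=\partial_t+\widehat p\cdot\nabla_x .
\]
The spacetime metric is $e^{2\phi}$ times the Minkowski metric. For fixed $c$, global existence of classical solutions is due to Calogero \cite{C2}, and decay is known for small data \cite{Fr,Wa}.

The limit $c\to\infty$ was first justified by Calogero and Lee \cite{CL}, following Schaeffer's work \cite{Sch} on the Vlasov-Maxwell system. For field data fitted to the Newtonian potential they proved $f=f_\infty+\cO(c^{-1})$ under the hypothesis that the momentum support is bounded uniformly in $c$. They verified this hypothesis on a short time interval. On the same interval Bauer \cite{Ba} obtained a post-Newtonian approximation with error $\cO(c^{-4})$, and hence $f=f_\infty+\cO(c^{-2})$, for $C^\infty$ data whose fields are matched to post-Newtonian order.

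Related results concern other models. The limit of the Vlasov-Maxwell system is treated in \cite{BH} under uniform macroscopic bounds, and in \cite{HNR} for long times near stable homogeneous equilibria. Limits uniform in time were obtained by Hong and Pankavich \cite{HP} for the transported profiles of small solutions with a short-range interaction, and by Smith \cite{Sm} for a linearized Vlasov-Maxwell system with unprepared fields. It is remarked in \cite{Sm} that relativistic and Newtonian free transport separate at times of order $c^2$.

The purpose of this paper is to remove the restrictions in \cite{CL}. We show that the hypothesis on the momentum support holds on every bounded time interval once $c$ is large, and that the error is $\cO(c^{-2})$ without any post-Newtonian matching. We then allow the data for $\phi$ and $\partial_t\phi$, which are of size $c^{-2}$ in \cite{Ba,CL}, to be as large as $c^{-1/2}$ and $1$ respectively, and we prove that these sizes are critical. Finally, for dispersing Newtonian solutions, small or not, we treat the whole half-line $t\geq0$ and bound the error from above and from below.

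Our method differs from that of \cite{Ba,CL,Sch}. We write the field as a superposition of Li\'enard-Wiechert potentials and use the classical fact that the field of a particle points to its extrapolated position rather than to its retarded one. (Expansions along world lines were used for finitely many charges by Kunze and Spohn \cite{KS}.) This shows that the relativistic particles obey Newton's law, with their own density as the source, up to a small error which involves no derivative of $f$. The two flows are then compared in the spirit of Dobrushin \cite{Do} and Loeper \cite{Lo}.

The results are stated in Section \ref{results}. Section \ref{prelim} contains the representation of the field and the basic estimates. Bounded time intervals are treated in Section \ref{finite} and the half-line in Section \ref{global}.

\section{The initial layer and main results}\label{results}

We write the data for (\ref{NV1})-(\ref{NV2}) as
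\[
f(0)=\fin,\qquad \phi(0)=c^{-2}g^\sharp+g_c,\qquad \partial_t\phi(0)=h_c,
\]
where $g^\sharp=-|\cdot|^{-1}*\rin$ and $\rin=\int\fin dp$. The following assumptions are in force throughout, with $R$ independent of $c$.
\begin{enumerate}[(1)]
\item $\fin\in C^1_c(\R^6)$ is non-negative, not identically zero and independent of $c$. Its support $\Sigma$ lies in $\{|x|<R,\,|p|<R\}$, and $g^\sharp\in C^3_b(\R^3)$.
\item $g_c\in C^3_b(\R^3)$ and $h_c\in C^2_b(\R^3)$ are harmonic for $|x|>R$ and vanish at infinity.
\item $\ve:=\|g_c\|_{C^3_b}+c^{-1}\|h_c\|_{C^2_b}\to0$ as $c\to\infty$.
\end{enumerate}
By \cite[Theorem 1]{CL}, which builds on \cite{CR}, data in $C^1_c\times C^3_b\times C^2_b$ have a unique solution $(f,\phi)\in C^1\times C^2$ on a maximal interval $[0,T_{\max})$, and $\mathcal P_c(T_{\max})<\infty$ implies $T_{\max}=\infty$. Here
\[
\mathcal P_c(T)=1+\sup\{|p|:(x,p)\in\supp f(t),\ 0\leq t<T\}.
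\]
We call this the continuation criterion. The condition $g^\sharp\in C^3_b$ is needed only to apply this theorem. It holds if $\nabla\fin$ is H\"older continuous.

Let $Z=(X,P)(t,z)$ be the characteristic of (\ref{NV2}) which starts at $z=(y,p)\in\Sigma$, and let $V=\dot X=\widehat P$. Along it $\dot\gamma/\gamma=-S\phi+\gamma^{-2}\partial_t\phi$, so that $\dot V=-\gamma^{-2}(c^2\nabla\phi+V\partial_t\phi)$. With $D=(c^{-1}\partial_t,\nabla_x)$ this reads
\begin{equation}\label{motion}
\dot V=F\big(c^2D\phi(t,X),V/c\big),\qquad F(e,v)=-(1-|v|^2)(e'+e_0v),
\end{equation}
where $e=(e_0,e')\in\R\times\R^3$. We split the field as
\[
\phi=\prad+c^{-2}u,
\]
where $\prad$ solves $\partial_t^2\prad=c^2\Delta\prad$ with data $(g_c,h_c)$. The wave $\prad$ leaves the matter before the time
\[
t_c=4R/c .
\]
Until then it exerts a force of size $c^2\ve$, which may be very large. To measure its effect, consider a test particle initially at rest,
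\[
\ddot X^0=F\big(c^2D\prad(t,X^0),\dot X^0/c\big),\qquad X^0(0,y)=y,\quad \dot X^0(0,y)=0,
\]
and define its \emph{kick} by $k_c(y)=\dot X^0(t_c,y)$.

We write $A\lesssim B$ or $A=\cO(B)$ if $|A|\leq CB$ for all $c\geq c_0$. The constants $C$ and $c_0$ may depend on the family of data. In Theorems \ref{T1} and \ref{T2} they may also depend on $T$. We set
\[
\|w\|_{1,\infty}=\|w\|_\infty+\|\nabla_xw\|_\infty,\qquad \ell_c(t)=\frac1{c(1+ct)},\qquad\Omega=\supp\rin .
\]

The first theorem concerns the field data of \cite{CL}.

\begin{theorem}\label{T1}
Let $g_c=0$ and $h_c=c^{-2}h^\sharp$ with $h^\sharp\in C^2_c(\R^3)$, and let $f_\infty$ solve (\ref{VP1})-(\ref{VP2}) with datum $\fin$. For every $T>0$ and all large $c$ we have $T_{\max}>T$ and $\mathcal P_c(T)\lesssim1$, and for $t\in[0,T]$
\begin{gather*}
\|f(t)-f_\infty(t)\|_\infty+\|\partial_t\phi(t)\|_\infty\lesssim c^{-2},\\
\|c^2\phi(t)-U(t)\|_{1,\infty}\lesssim c^{-2}+\ell_c(t).
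\end{gather*}
Conversely, $\liminf_{c\to\infty}c^2\|f(t)-f_\infty(t)\|_\infty>0$ at every time $t$ at which $\int\rho_\infty U\,dx$ differs from its initial value.
\end{theorem}

For general field data the limit is decided by the kick.

\begin{theorem}\label{T2}
Let $k\in C^1(\R^3,\R^3)$, let $f_\infty$ solve (\ref{VP1})-(\ref{VP2}) with datum $\fin(x,p-k(x))$, and put
\[
\delta=c^{-2}+\ve+\sup_\Omega|k_c-k|.
\]
\begin{enumerate}[(a)]
\item Suppose $\delta\to0$. For every $T>0$ and all large $c$ we have $T_{\max}>T$. For $t\in[t_c,T]$ the support of $f(t)$ is bounded uniformly in $c$, and
\[
\|f(t)-f_\infty(t)\|_\infty\lesssim\delta,\qquad \|u(t)-U(t)\|_{1,\infty}\lesssim\delta+\ell_c(t).
\]
Moreover $c^2\nabla_x\phi=\nabla_xu$ for $|x|\leq ct-R$.
\item In all cases $T_{\max}>t_c$ for large $c$. If $\|f(t_c)-f_\infty(t_c)\|_\infty\to0$, then $k_c\to k$ at every point where $\rin>0$.
\item On $\Omega$ we have $k_c=\cO(\|h_c\|_{C^2_b}+c\|g_c\|_{C^3_b}^2)$. If $g_c=\alpha g$ and $h_c=\beta h$, with $g,h$ fixed as in (2) and numbers $\alpha=o(1)$, $\beta=o(c)$, then uniformly on $\Omega$
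\begin{equation}\label{kick}
k_c=\beta k^h-c\alpha^2\nabla\Pi+o(|\beta|+c\alpha^2),
\end{equation}
where
\[
k^h=-\int_0^\infty\nabla\tilde w\,ds,\qquad
\Pi=\frac12\int_0^\infty\Big(w^2+\Big|\int_0^s\nabla w\,d\sigma\Big|^2\Big)ds,
\]
and $w,\tilde w$ solve $(\partial_s^2-\Delta)w=(\partial_s^2-\Delta)\tilde w=0$ with data $(g,0)$ and $(0,h)$.
\end{enumerate}
\end{theorem}

For instance, the data $\phi(0)=\partial_t\phi(0)=0$ give $k=0$ and $\delta\lesssim c^{-2}$. More generally, the limit has the datum $\fin$ whenever
\[
\|g_c\|_{C^3_b}=o(c^{-1/2}),\qquad\|h_c\|_{C^2_b}=o(1).
\]
Neither $o$ can be replaced by $\cO$. Indeed, $(\alpha,\beta)=(0,1)$ gives $k=k^h$, and $\operatorname{div}k^h=h$. The choice $(\alpha,\beta)=(c^{-1/2},0)$ gives $k=-\nabla\Pi$. For $0\neq g\in C^3_c$ this is not identically zero, since $\Pi$ is positive where $g\neq0$ and tends to zero at infinity. In both cases the limiting datum differs from $\fin$ as soon as $\rin k\not\equiv0$.

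The last theorem is global in time.

\begin{theorem}\label{T3}
In the situation of Theorem \ref{T2}(a), assume that
\begin{equation}\label{disp}
\sup_{t\geq0}\,(1+t)^{\kappa}\|\rho_\infty(t)\|_\infty<\infty\quad\text{for some }\kappa>2 .
\end{equation}
Then $T_{\max}=\infty$ for large $c$, and the following estimates hold for all $t\geq t_c$, with $C$ and $c_0$ independent of $t$:
\begin{gather*}
|p|\lesssim1\ \text{ on }\supp f(t),\qquad \int f(t,x,p)\,dp\lesssim(1+t)^{-3},\\
\|u(t)-U(t)\|_{1,\infty}\lesssim\delta+\ell_c(t),\qquad\|f(t)-f_\infty(t)\|_\infty\lesssim\min\{1,(1+t)\delta\}.
\end{gather*}
If $\delta\lesssim c^{-2}$, as is the case in Theorem \ref{T1}, there is $T_0$ independent of $c$ such that
\begin{equation}\label{twosided}
\min\{1,t/c^2\}\lesssim\|f(t)-f_\infty(t)\|_\infty\lesssim\min\{1,t/c^2\}\qquad\text{for all }t\geq T_0 .
\end{equation}
\end{theorem}

Condition (\ref{disp}) involves only the Newtonian solution. It holds with $\kappa=3$ for small data \cite{BD,Re}, but we assume no smallness. For solutions which do not disperse, such as steady states, Theorems \ref{T1} and \ref{T2} apply, but we do not determine how the error grows with $T$.

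\section{Preliminaries}\label{prelim}

Put $m(t,z)=\exp[\phi(t,X(t,z))-\phi(0,y)]$ and $dM=\fin(z)\,dz$. Equation (\ref{NV2}) gives $f(t,Z)=m^4\fin(z)$. The characteristic vector field has divergence $-3S\phi$, so $z\mapsto Z(t,z)$ has Jacobian $m^{-3}$. Hence, for continuous $\psi$,
\begin{equation}\label{push}
\iint\psi f(t)\,dx\,dp=\int\psi(Z(t,z))\,m\,dM .
\end{equation}
Define $\bar f$ by $\bar f(t,Z)=m^3\fin(z)$, and let
\[
\rho=\int\bar f\,dp,\qquad U_c=-|\cdot|^{-1}*\rho .
\]
Then $\rho(t,x)\,dx$ is the image of $dM$ under $X(t,\cdot)$. Its mass is constant, so splitting the integral at distance $\|\rho(t)\|_\infty^{-1/3}$ gives
\begin{equation}\label{interp}
\int\frac{dM}{|x-X(t,z)|^{j}}\lesssim\|\rho(t)\|_\infty^{j/3},\qquad j=1,2 .
\end{equation}
The same holds for the Newtonian solution.

We begin with the free wave.

\begin{lemma}\label{free}
For $t\leq t_c$ we have $|\prad|+|D\prad|+|\nabla_xD\prad|\lesssim\ve$. In the cone $ct\geq|x|+R$ the function $\prad$ is a constant of size $\cO(\ve)$.
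\end{lemma}

\prf Let $\bar g(s,x)$ be the mean of $g$ over the sphere with centre $x$ and radius $s$. By Kirchhoff's formula, $\prad=\partial_s(s\bar g_c)+c^{-1}s\bar h_c$ at $s=ct$. This gives the first claim. A function $g$ as in assumption (2) equals $-(4\pi|\cdot|)^{-1}*\Delta g$. The mean of $|\cdot-y|^{-1}$ over the sphere is $1/\max\{s,|x-y|\}$. Hence $s\bar g=-(4\pi)^{-1}\int\Delta g$ for $s\geq|x|+R$, which gives the second claim.\prfe

A curve which starts in $\{|y|<R\}$ and has speed at most $c/2$ lies in this cone for $t\geq t_c$. Since $|F(e,v)|\leq2|e|$ for $|v|\leq1$, we obtain in particular
\begin{equation}\label{test}
|\dot X^0(t,y)|\lesssim c\ve,\qquad \dot X^0(t,y)=k_c(y)\ \text{ for }t\geq t_c\qquad(y\in\Omega).
\end{equation}

Next we compare $u$ with a field which depends only on the present state of the particles. For $\xi\neq0$ and $|v|\leq1/2$ let
\[
G(\xi,v)=-\Big(|\xi|^2+\frac{(v\cdot\xi)^2}{1-|v|^2}\Big)^{-1/2},\qquad K(\xi,v)=(-v\cdot\nabla_\xi G,\nabla_\xi G).
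\]
Thus $G$ is the potential of a unit mass in uniform motion with velocity $cv$. The kernels $G$ and $K$ are smooth and homogeneous in $\xi$ of degrees $-1$ and $-2$, and
\begin{equation}\label{even}
G=-\frac1{|\xi|}+\cO\Big(\frac{|v|^2}{|\xi|}\Big),\qquad\nabla_\xi G=\frac{\xi}{|\xi|^3}+\cO\Big(\frac{|v|^2}{|\xi|^2}\Big).
\end{equation}
The absence of terms linear in $v$ is the reason for the rate $c^{-2}$. With $m,X,V$ evaluated at $(t,z)$, define
\begin{gather*}
u_*(t,x)=\int mG(x-X,V/c)\,dM,\qquad E(t,x)=\int mK(x-X,V/c)\,dM,\\
a(t)=c^2\sup_\Sigma|D\phi(t,X)|,\qquad b(t)=c^{-1}+\sup_{[0,t]\times\Sigma}\big(|V|/c+|m-1|\big).
\end{gather*}

\begin{proposition}\label{LW}
Suppose $|V|\leq c/2$ and $m\leq2$ on $[0,t]\times\Sigma$, and put $I=\|\rho(t)\|_\infty^{1/3}$. The following estimates hold at $(t,x)$, with constants independent of $t$.
\begin{enumerate}[(i)]
\item For all $x$ we have $|u|\lesssim I$ and
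\[
|u-u_*|+|Du-E|\lesssim c^{-2}(1+I)\max_{[0,t]}a+\frac{b(t)}{1+ct}.
\]
\item If $0\leq t_0<t$ and $|x-X(t_0,z)|<c(t-t_0)$ for all $z\in\Sigma$, then
\[
|Du-E|\lesssim c^{-2}I\max_{[t_0,t]}a .
\]
\end{enumerate}
\end{proposition}

\prf By (\ref{push}) the functions $u_*$ and $E$ are continuous, so it suffices to argue for almost every $(t,x)$.

The function $u$ solves $c^{-2}\partial_t^2u-\Delta u=-4\pi\mu$ with data $(g^\sharp,0)$. Computing the spherical means of $g^\sharp$ as in Lemma \ref{free}, we get
\[
u(t,x)=-\int_{|x-y|>ct}\frac{\rin(y)}{|x-y|}\,dy-\int_{|x-y|<ct}\frac{\mu(t-|x-y|/c,y)}{|x-y|}\,dy .
\]
Fix $z=(y,p)\in\Sigma$. The function $\sigma\mapsto c(t-\sigma)-|x-X(\sigma)|$ is strictly decreasing. If $|x-y|<ct$, it has a unique zero $\tau\in(0,t]$. Away from the world line $x=X(t)$, this zero is a $C^1$ function of $(t,x)$ with $|D\tau|\lesssim c^{-1}$. We claim that $u=\int\Phi_z\,dM$, where $\Phi_z=-|x-y|^{-1}$ for $|x-y|>ct$, and
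\[
\Phi_z=-\frac{m(\tau)\sqrt{1-|v|^2}}{|\xi|-v\cdot\xi},\qquad\xi=x-X(\tau),\quad v=V(\tau)/c,
\]
for $|x-y|<ct$. Indeed, by (\ref{push}) the retarded integral of $\mu$, tested against a function $\psi(t,x)$, equals
\[
\iiint\frac{m(\tau)\,\psi(\tau+|x-X(\tau)|/c,x)}{\gamma(\tau)\,|x-X(\tau)|}\,d\tau\,dx\,dM .
\]
The claim follows on substituting $t=\tau+|\xi|/c$, for which $dt=(1-v\cdot\xi/|\xi|)\,d\tau$. We now treat the inside, the outside and the surface of the cone $|x-y|=ct$ in turn.

\emph{Inside the cone.} For $\sigma\in[\tau,t]$ put
\[
\xi_\sigma=x-X(\sigma)-(t-\sigma)V(\sigma),
\]
and let $G_\sigma=m(\sigma)G(\xi_\sigma,V(\sigma)/c)$ and $K_\sigma=m(\sigma)K(\xi_\sigma,V(\sigma)/c)$. For fixed $\sigma$ we have $DG_\sigma=K_\sigma$. Since $\xi_\tau=\xi-|\xi|v$, expanding the squares gives
\[
(1-|v|^2)|\xi_\tau|^2+(v\cdot\xi_\tau)^2=(|\xi|-v\cdot\xi)^2 .
\]
Therefore
\[
\Phi_z=G_\tau,\qquad D\Phi_z=K_\tau+(\partial_\sigma G_\sigma)|_{\sigma=\tau}\,D\tau .
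\]
Let $r=|x-X(t)|=|\xi_t|$ and $A=\max_{[\tau,t]}a$. As $|\xi_\sigma-\xi|\leq c(t-\tau)/2=|\xi|/2$, the numbers $|\xi_\sigma|$, $c(t-\tau)$ and $r$ are comparable. Moreover $|\dot V|\lesssim A$, $|\dot m|=m|S\phi|\lesssim A/c$ and $\partial_\sigma\xi_\sigma=-(t-\sigma)\dot V(\sigma)$. It follows that
\[
|\partial_\sigma G_\sigma|\lesssim\frac A{cr},\qquad|\partial_\sigma K_\sigma|\lesssim\frac A{cr^2}.
\]
Integrating over $[\tau,t]$, an interval of length $\cO(r/c)$, we obtain
\begin{equation}\label{inside}
|\Phi_z-G_t|\lesssim\frac A{c^2},\qquad|D\Phi_z-K_t|\lesssim\frac A{c^2r}.
\end{equation}
Here $G_t$ and $K_t$ are the integrands of $u_*$ and $E$.

\emph{Outside the cone.} Now $\Phi_z=G(x-y,0)$ and $D\Phi_z=K(x-y,0)$. Also $|X(t)-y|\leq\min\{b,1/2\}|x-y|$. Hence
\[
|\Phi_z-G_t|+|D\Phi_z-K_t|\lesssim b\,\big(|x-y|^{-1}+|x-y|^{-2}\big).
\]
The integral of this with respect to $dM$ over $|x-y|>ct$ is $\cO(b/(1+ct))$.

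\emph{Singular terms.} In both regions $|\Phi_z|\lesssim1/r$. This gives $|u|\lesssim I$, and it shows that the world line contributes nothing to the distributional derivative of $\Phi_z$. On the cone we have $\tau=0$, $m(\tau)=1$ and $|v|\leq R/c$, so the jump of $\Phi_z$ is $\cO(c^{-1}(ct)^{-1})$. Its contribution to $Du$ is bounded by
\[
\frac C{c^2t}\int_{|x-y|=ct}\rin(y)\,dS_y\lesssim\frac{\min\{1,(ct)^2\}}{c^2t}\lesssim\ell_c(t).
\]

Adding the three contributions and using (\ref{interp}) proves (i). In case (ii) we have $|x-y|<ct$ and $\tau>t_0$ for every $z\in\Sigma$, so only (\ref{inside}) occurs.\prfe

The continuity arguments below are based on the condition
\begin{equation}\tag{$H_N$}
|V|\leq N(1+c\ve),\qquad m\leq2,\qquad\|\rho\|_\infty\leq N ,
\end{equation}
where the first two inequalities are required on $\Sigma$. For large $c$ it implies $|V|\leq c/2$. By the continuation criterion, the solution cannot break down while $(H_N)$ holds. We put $\delta_0=c^{-2}+\ve$.

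\begin{proposition}\label{newton}
Suppose $(H_N)$ holds on $[0,t]$. Then at time $t$, with $C$ and $c_0$ depending on $N$ but not on $t$,
\begin{gather}
|Du|\lesssim1,\qquad|m-1|\lesssim\delta_0,\qquad b^2\lesssim\delta_0,\label{n1}\\
\|u-U_c\|_{1,\infty}\lesssim\delta_0+\ell_c(t),\qquad|\partial_tu|\lesssim1+c\ve,\label{n2}\\
V(t,z)=p+\dot X^0(t,y)-\int_0^t\nabla U_c(s,X(s,z))\,ds+\cO\big((1+t)\delta_0\big).\label{n3}
\end{gather}
\end{proposition}

\prf Proposition \ref{LW} gives $|u|\lesssim1$. With Lemma \ref{free} we get $|\phi|\lesssim\delta_0$ along the characteristics. Hence $|m-1|\lesssim\delta_0$ and $b\lesssim c^{-1}+\ve$. By (\ref{interp}) and (\ref{even}), writing $E=(E_0,E')$,
\begin{equation}\label{Eexp}
\begin{gathered}
|u_*-U_c|\lesssim\delta_0\|\rho\|_\infty^{1/3},\\
|E'-\nabla U_c|\lesssim\delta_0\|\rho\|_\infty^{2/3},\qquad|E_0|\lesssim b\|\rho\|_\infty^{2/3}.
\end{gathered}
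\end{equation}
Let $A=\max_{[0,t]}a$. Lemma \ref{free} and Proposition \ref{LW}(i) give $A\lesssim c^2\ve+1+c^{-2}A$, so $c^{-2}A\lesssim\delta_0$. Inserting this in Proposition \ref{LW}(i) proves (\ref{n1}) and (\ref{n2}).

If $s\geq t_c$, then $|X(s,z)-y'|<2R+cs/2\leq cs$ for all $y'\in\Omega$. So Proposition \ref{LW}(ii) applies at $(s,X)$ with $t_0=0$, and the term $\ell_c$ is absent there. Since $b^2\lesssim\delta_0$, we find for all $s\leq t$ that
\begin{equation}\label{selfforce}
F(Du(s,X),V/c)=-\nabla U_c(s,X)+\cO\big(\delta_0+c^{-1}\mathbf 1_{s<t_c}\big).
\end{equation}
Let $Y=X-X^0$. For $s\geq t_c$ we have $\ddot Y=F(Du,V/c)$. For $s\leq t_c$, Lemma \ref{free} gives
\begin{equation}\label{layerode}
\ddot Y=F(Du,V/c)+\cO\big(c^2\ve|Y|+c\ve|\dot Y|\big).
\end{equation}
On this interval $|Y|\leq t_c\max|\dot Y|$, so $\max|\dot Y|\lesssim1+\ve\max|\dot Y|$. Thus $\dot Y=\cO(1)$ there, and the error in (\ref{layerode}) is $\cO(c\ve)$. Integrating $\ddot Y$, with (\ref{selfforce}) and $\dot Y(0)=p+\cO(c^{-2})$, yields (\ref{n3}).\prfe

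In the initial layer the velocities may be large, but their spread at a given point is not. This keeps the density bounded.

\begin{lemma}\label{layer}
There is $N_0$ such that, for large $c$, $T_{\max}>t_c$ and $(H_{N_0})$ holds on $[0,t_c]$.
\end{lemma}

\prf Suppose $(H_N)$ holds on $[0,t]$ with $t\leq t_c$. In this proof $C$ is independent of $N$, and $c$ is large depending on $N$. By (\ref{n1}) and Lemma \ref{free}, $m\leq3/2$ and $|\dot V|\leq Cc^2\ve+C_N$. Hence $|V|\leq C(1+c\ve)$.

Let $Y=X(\cdot,z)-X(\cdot,z')$ with $Y(t)=0$. Then $|Y|\leq t_c\max|\dot Y|$ and $|\ddot Y|\leq C(c^2\ve|Y|+c\ve|\dot Y|)+C_N$ on $[0,t]$. Therefore
\[
\max|\dot Y|\leq2R+C\ve\max|\dot Y|+C_N/c,
\]
so $|\dot Y(t)|\leq3R$. The map $\widehat p\mapsto p$ has Lipschitz constant less than $2$ on $|\widehat p|\leq c/2$. Thus $\bar f(t,x,\cdot)$ is supported in a ball of radius $6R$, and $\|\rho(t)\|_\infty\leq C$.

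Choose $N=N_0$ larger than these constants $C$, and such that $(H_N)$ holds strictly at $t=0$. Then all three inequalities in $(H_N)$ have been strictly improved, and the claim follows by continuity.\prfe

Let $Z_\infty=(X_\infty,V_\infty)(t,z)$ be the characteristic of (\ref{VP1}) which starts at $(y,p+k(y))$. Thus $f_\infty(t,Z_\infty)=\fin(z)$. The next lemma passes from the characteristics to the distribution functions.

\begin{lemma}\label{brouwer}
Suppose that at time $t$ we have $|X-X_\infty|\leq d_1$, $|P-V_\infty|\leq d_2$ and $|m-1|\leq d_3\leq1$ on $\Sigma$. Then, at that time,
\[
\|f-f_\infty\|_\infty+\|\bar f-f_\infty\|_\infty\lesssim d_1\|\nabla_xf_\infty\|_\infty+d_2\|\nabla_pf_\infty\|_\infty+d_3 .
\]
\end{lemma}

\prf On $Z(t,\Sigma)$ this follows from $f(Z)=m^4f_\infty(Z_\infty)$ and $\bar f(Z)=m^3f_\infty(Z_\infty)$. Elsewhere $f=\bar f=0$. It therefore suffices to show that $\zeta\in Z(t,\Sigma)$ whenever
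\[
f_\infty(\zeta)>d_1\|\nabla_xf_\infty\|_\infty+d_2\|\nabla_pf_\infty\|_\infty .
\]
In this case $f_\infty>0$ on the compact convex set $Q=\zeta+\{|x|\leq d_1,\,|p|\leq d_2\}$, so $Q\subset Z_\infty(t,\Sigma)$. Put $\Theta=Z\circ Z_\infty^{-1}$. The continuous map $\zeta'\mapsto\zeta+\zeta'-\Theta(\zeta')$ sends $Q$ into itself. By Brouwer's theorem it has a fixed point $\zeta'$, and then $\zeta=\Theta(\zeta')$.\prfe

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{finite}

We measure the distance between the two flows by
\[
d(t)=\sup_\Sigma\Big(\frac{|X-X_\infty|}{1+t}+|V-V_\infty|\Big).
\]

\noindent{\it Proof of Theorem \ref{T2}(a): }
Choose $N\geq N_0$ larger than $1+|V_\infty|+\|\rho_\infty\|_\infty$ on $[0,T]\times\Sigma$. By Lemma \ref{layer}, $(H_N)$ holds on $[0,t_c]$. Suppose that it holds on $[0,t]$, where $t_c\leq t\leq T$. We claim that for $s\leq t$
\begin{equation}\label{stab}
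\|\rho(s)-\rho_\infty(s)\|_\infty+\|U_c(s)-U(s)\|_{1,\infty}\lesssim d(s)+\delta_0 .
\end{equation}
If $d(s)\geq1$, this holds because the left side is bounded. Otherwise $X$ and $V$ are bounded at time $s$, and $P=V+\cO(c^{-2})$. Lemma \ref{brouwer} and (\ref{n1}) then give
\begin{equation}\label{fstab}
\|f(s)-f_\infty(s)\|_\infty+\|\bar f(s)-f_\infty(s)\|_\infty\lesssim d(s)+\delta_0,
\end{equation}
and (\ref{stab}) follows by integration over the bounded supports.

Now subtract $V_\infty=p+k(y)-\int_0^s\nabla U(\sigma,X_\infty)\,d\sigma$ from (\ref{n3}). By (\ref{test}) we have $|\dot X^0-k|\lesssim\delta+c\ve\mathbf 1_{s<t_c}$. Using (\ref{stab}), the bound on $\nabla^2U$ and $|X-X_\infty|\leq\int_0^sd(\sigma)\,d\sigma$, we get
\[
d(s)\lesssim\delta+c\ve\mathbf 1_{s<t_c}+\int_0^sd(\sigma)\,d\sigma .
\]
Since $c\ve t_c\lesssim\delta$, Gronwall's inequality gives
\begin{equation}\label{dfinite}
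d(s)\lesssim\delta+c\ve\mathbf 1_{s<t_c}.
\end{equation}

Recall that $\delta\to0$. By (\ref{n1}), (\ref{stab}) and (\ref{dfinite}), the inequalities in $(H_N)$ are strict on $[t_c,t]$ for large $c$, independently of $t$. Hence $T_{\max}>T$ and $(H_N)$ holds on $[0,T]$. The stated estimates follow from (\ref{n2}) and (\ref{stab})--(\ref{dfinite}). The last assertion follows from Lemma \ref{free}.\prfe

\noindent{\it Proof of Theorem \ref{T2}(b): }
By Lemma \ref{layer} and Proposition \ref{newton}, the solution exists at time $t_c$, and at that time
\[
X=y+o(1),\qquad V=p+k_c(y)+o(1),\qquad m=1+o(1).
\]
If $\|f(t_c)-f_\infty(t_c)\|_\infty\to0$, it follows that $f_\infty(0,Z(t_c,z))\to\fin(z)$ on $\Sigma$. Let $\rin(y)>0$. Taking $p$ with $\fin(y,p)>0$, we see that $P(t_c,z)$, and hence $k_c(y)$, stays bounded. Any limit point $l$ of $k_c(y)-k(y)$ then satisfies $\fin(y,p+l)=\fin(y,p)$ whenever $\fin(y,p)>0$. Iterating this identity contradicts the compactness of $\Sigma$ unless $l=0$.\prfe

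\noindent{\it Proof of Theorem \ref{T2}(c): }
Put $W(s,x)=\prad(s/c,x)$ and $x(s)=X^0(s/c,y)$ for $0\leq s\leq4R$. Then
\begin{equation}\label{scaled}
x''=-(1-|x'|^2)(\nabla W+x'\partial_sW)(s,x),\qquad k_c=c\int_0^{4R}x''\,ds .
\end{equation}
We have $|x-y|+|x'|\lesssim\ve$, and so $x''=-\nabla W(s,y)+\cO(\ve^2)$. The datum $g_c$ does not contribute to the integral of the linear term, because $\nabla(s\bar g_c)=0$ at $s=4R$ by the proof of Lemma \ref{free}. Thus $k_c=\cO(\|h_c\|_{C^2_b}+c\ve^2)$, which gives the first claim.

Now let $W=\alpha w+c^{-1}\beta\tilde w$, and put $\chi(s,y)=\int_0^s(s-\sigma)w(\sigma,y)\,d\sigma$. Then $\partial_s\chi=s\bar g$ and $\partial_s^2\chi=w$. Integrating the first approximation of $x''$ gives
\[
x-y=-\alpha\nabla\chi+\cO(\alpha^2+|\beta|/c),\qquad x'=-\alpha\nabla\partial_s\chi+\cO(\alpha^2+|\beta|/c).
\]
We insert this in (\ref{scaled}). Since $w$ and $\tilde w$ are $C^2$, we obtain
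\[
x''=-\nabla W+\alpha^2\big(\nabla^2w\,\nabla\chi+\partial_sw\,\nabla\partial_s\chi\big)+o(\alpha^2+|\beta|/c),
\]
with the right side evaluated at $(s,y)$. Both $\nabla\partial_s\chi$ and $\nabla^2\partial_s\chi$ vanish at $s=0$ and $s=4R$. After integration by parts in $s$, the integral of the coefficient of $\alpha^2$ becomes
\[
-\int_0^{4R}\big(\nabla^2\partial_s\chi\,\nabla\partial_s\chi+w\nabla w\big)\,ds=-\nabla\Pi(y).
\]
The linear term contributes $\beta k^h$ to $k_c$. This proves (\ref{kick}). The integrands defining $k^h$ and $\Pi$ vanish for $s\geq|y|+R$, and $k^h$ and $\nabla\Pi$ are of class $C^1$.\prfe

\noindent{\it Proof of Theorem \ref{T1}: }
Here $\ve\lesssim c^{-3}$, so (\ref{test}) gives $\delta\lesssim c^{-2}$ with $k=0$. By (\ref{dfinite}), $d\lesssim c^{-2}$ on all of $[0,T]$. This bounds $\mathcal P_c(T)$ and, by (\ref{fstab}), the difference $f-f_\infty$.

We have $c^2\prad=t\,\overline{h^\sharp}(ct,x)$. The spherical means of a bounded function with compact support are $\cO((1+s)^{-2})$. Hence $\|c^2\prad(t)\|_{1,\infty}\lesssim\ell_c(t)$ and $|\partial_t\prad|\lesssim c^{-2}$, uniformly for $t\geq0$. The estimates on the field now follow from (\ref{n2}) and (\ref{stab}).

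Finally, $c^2(m-1)\to U(t,X_\infty)-U(0,y)$ uniformly on $\Sigma$. By (\ref{push}),
\[
c^2\iint(f-f_\infty)(t)\,dx\,dp\longrightarrow\int\rho_\infty U(t)\,dx-\int\rho_\infty U(0)\,dx .
\]
Since the supports are uniformly bounded, the lower bound follows.\prfe

\section{Proof of Theorem \ref{T3}}\label{global}

We need two further lemmas. The first is a standard truncation of the force kernel.

\begin{lemma}\label{kernel}
Let $\Gamma\in C^1(\R^3\setminus\{0\})$ satisfy $|\Gamma|\lesssim|\xi|^{-2}$ and $|\nabla\Gamma|\lesssim|\xi|^{-3}$. For $0<\lambda\leq1$ put $\Gamma_\lambda=\min\{1,|\xi|/\lambda\}^3\,\Gamma$. Then $|\Gamma-\Gamma_\lambda|\lesssim|\xi|^{-2}\mathbf 1_{|\xi|<\lambda}$ and
\[
|\Gamma_\lambda(\xi)-\Gamma_\lambda(\xi')|\lesssim|\xi-\xi'|\big((\lambda+|\xi|)^{-3}+(\lambda+|\xi'|)^{-3}\big).
\]
Moreover, for any density $\varrho\geq0$ and any $t\geq0$,
\[
\int\frac{\varrho(x')\,dx'}{(\lambda+|x-x'|)^3}\lesssim\|\varrho\|_\infty\log\frac{2+t}\lambda+\frac{\|\varrho\|_{L^1}}{(1+t)^3}.
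\]
\end{lemma}

\prf The first bound is clear. For the second, note that $|\nabla\Gamma_\lambda|\lesssim(\lambda+|\xi|)^{-3}$. Join $\xi$ to $\xi'$ by a radial segment and an arc on the sphere of radius $\min\{|\xi|,|\xi'|\}$; this path has length $\cO(|\xi-\xi'|)$. For the third bound, split the integral at $|x-x'|=1+t$.\prfe

The second lemma says that two weakly deflected particles separate almost as in free motion.

\begin{lemma}\label{ode}
Let $\vartheta\geq0$ be integrable on $[1,\infty)$ and let $L,\eta>0$. Suppose that $Y\in C^2([1,t])$ satisfies $|Y(1)|\leq L$, $|\dot Y|\leq L$ and
\[
s|\ddot Y(s)|\leq\vartheta(s)\big(1+|Y(s)|+s|\dot Y(s)|\big).
\]
Then $|Y(t)-t\dot Y(t)|\leq C+\eta\,t|\dot Y(t)|$, where $C$ depends only on $\vartheta$, $L$ and $\eta$.
\end{lemma}

\prf We may assume $\eta\leq1$. Choose $T_1\geq1$ with $\int_{T_1}^\infty\vartheta\leq\eta/6$. For $s\leq T_1$ we have $|Y-s\dot Y|\leq C_1:=2LT_1$. So let $t>T_1$, and put $J=\int_{T_1}^ts|\ddot Y|\,ds$. On $[T_1,t]$,
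\[
|Y(s)-s\dot Y(s)|\leq C_1+J,\qquad s|\dot Y(s)|\leq t|\dot Y(t)|+J .
\]
Hence $J\leq\frac\eta6(1+C_1+2t|\dot Y(t)|+3J)$. This gives $J\leq\frac\eta3(1+C_1+2t|\dot Y(t)|)$, and the claim follows.\prfe

\noindent{\it Proof of Theorem \ref{T3}: }
We may assume $2<\kappa<3$. The function
\[
\theta(t)=(1+t)^{1-\kappa}\log(2+t)
\]
is integrable, and $(1+t)^{-2}\leq(1+t)^{-2\kappa/3}\lesssim\theta(t)$. All constants below are independent of time.

\emph{Step 1: the Newtonian solution.} By (\ref{interp}), $\|\nabla U\|_\infty\lesssim\theta$. Hence $V_\infty$ is bounded, and it converges uniformly on $\Sigma$ as $t\to\infty$. We claim that
\begin{equation}\label{VPdecay}
(1+t)\|\nabla^2U\|_\infty\lesssim\theta,\qquad\|\nabla_xf_\infty\|_\infty\lesssim1,\qquad\|\nabla_pf_\infty\|_\infty\lesssim1+t .
\end{equation}
Let $\Lambda(t)=2+\|\nabla_pf_\infty(0)\|_\infty+\sup_{s\leq t}\|\nabla_xf_\infty(s)\|_\infty$. Along characteristics,
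\[
\frac d{dt}\nabla_pf_\infty=-\nabla_xf_\infty,\qquad\frac d{dt}\nabla_xf_\infty=\nabla^2U\,\nabla_pf_\infty .
\]
Thus $\|\nabla_pf_\infty\|_\infty\leq(1+t)\Lambda$, and Gronwall's inequality gives
\[
\log\Lambda(t)\leq\log\Lambda(0)+\int_0^t(1+s)\|\nabla^2U(s)\|_\infty\,ds .
\]
With $\Gamma=\xi/|\xi|^3$, write $\nabla^2U=\nabla\Gamma_\lambda*\rho_\infty+(\Gamma-\Gamma_\lambda)*\nabla\rho_\infty$. We have $\|\nabla\rho_\infty\|_\infty\lesssim\Lambda$. Lemma \ref{kernel} with $\lambda=(1+t)^{-3}\Lambda^{-1}$ gives $(1+t)\|\nabla^2U\|_\infty\lesssim\theta\log\Lambda$. A second use of Gronwall's inequality bounds $\log\Lambda$ and proves (\ref{VPdecay}).

\emph{Step 2: decay of the relativistic force.} Fix $N\geq N_0$ larger than the supremum of $1+|V_\infty|+(1+t)^\kappa\|\rho_\infty\|_\infty$. Suppose that, for some $t\geq1$,
\begin{equation}\label{boot}
(H_N)\text{ holds on }[0,t],\qquad\|\rho(s)\|_\infty\leq N(1+s)^{-\kappa}\ \text{ for }1\leq s\leq t .
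\end{equation}
By Section \ref{finite}, this is true for any fixed $t$ once $c$ is large. We also know that $d(1)\lesssim\delta$.

For $s\geq t_c$ we have $a(s)=\sup_\Sigma|Du(s,X)|\lesssim1$. For $1\leq s\leq t$ and large $c$,
\[
|X(s,z)-X(s/2,z')|\leq2R+2N(1+c\ve)s<cs/2 .
\]
Proposition \ref{LW}(ii) with $t_0=s/2$ therefore gives
\[
|Du-E|(s,X)\lesssim c^{-2}(1+s)^{-\kappa/3}\max_{[s/2,s]}a .
\]
Also $|E|\lesssim(1+s)^{-2\kappa/3}$ by (\ref{interp}). Thus $A=\max_{[1/2,t]}(1+s)^{2\kappa/3}a(s)$ satisfies $A\lesssim1+c^{-2}A$, so $A\lesssim1$. We conclude that on $[1,t]$
\begin{equation}\label{adecay}
a\lesssim\theta,\qquad|Du-E|(s,X)\lesssim c^{-2}(1+s)^{-\kappa}.
\end{equation}
In particular $V$ is bounded on $[1,t]$, and $P=V+\cO(c^{-2})$. By (\ref{motion}), (\ref{n1}), (\ref{Eexp}) and (\ref{adecay}),
\begin{equation}\label{newtonlate}
\dot V=-\nabla U_c(s,X)+\cO(\delta_0\theta).
\end{equation}

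\emph{Step 3: comparison of the flows.} Lemma \ref{brouwer} and (\ref{VPdecay}) give, on $[1,t]$,
\begin{equation}\label{flate}
\|f-f_\infty\|_\infty+\|\rho-\rho_\infty\|_\infty\lesssim(1+s)(d+\delta_0).
\end{equation}
Because of the factor $1+s$, we use this bound in the force only at very short distances. With $\Gamma=\xi/|\xi|^3$ and $\lambda=(1+s)^{-3}$, write
\[
\nabla U_c-\nabla U=(\Gamma-\Gamma_\lambda)*(\rho-\rho_\infty)+\int\big[\Gamma_\lambda(x-X)-\Gamma_\lambda(x-X_\infty)\big]\,dM .
\]
By Lemma \ref{kernel}, the first term is $\cO((1+s)^{-2}(d+\delta_0))$ and the second is $\cO(\theta d)$. Together with (\ref{VPdecay}) and (\ref{newtonlate}), this gives $|\dot V-\dot V_\infty|\lesssim\theta(d+\delta_0)$. Hence $d(s)\lesssim\delta+\int_1^s\theta(\sigma)d(\sigma)\,d\sigma$. By Gronwall's inequality,
\begin{equation}\label{dlate}
d\lesssim\delta,\qquad|\dot V-\dot V_\infty|+\|\nabla U_c-\nabla U\|_\infty\lesssim\delta\theta .
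\end{equation}
By the Cauchy-Schwarz inequality and (\ref{interp}), we also have
\begin{equation}\label{Ulate}
|U_c-U|\leq\int\frac{|X-X_\infty|\,dM}{|x-X|\,|x-X_\infty|}\lesssim\delta(1+s)^{1-2\kappa/3}\leq\delta .
\end{equation}

\emph{Step 4: dispersion.} We show that the decay in (\ref{boot}) improves to the rate of free streaming. For the Vlasov-Poisson system an improvement of this kind was found by Pankavich \cite{Pa}.

Lemma \ref{kernel}, with $\lambda=1$ and $\Gamma=K(\cdot,V/c)$ for each particle, gives
\[
|E(s,x)-E(s,x')|\lesssim\frac{\theta(s)}{1+s}\,(1+|x-x'|).
\]
By (\ref{motion}) and (\ref{adecay}), the difference $Y=X(\cdot,z)-X(\cdot,z')$ therefore satisfies the assumptions of Lemma \ref{ode}, with $\vartheta$ a multiple of $\theta$. Taking $\eta=1/2$, we see that $Y(s)=0$ implies $|\dot Y(s)|\lesssim1/s$. Thus $\bar f(s,x,\cdot)$ is supported in a ball of radius $\cO(1/s)$, and
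\begin{equation}\label{rholate}
\|\rho(s)\|_\infty\leq C_2(1+s)^{-3},\qquad1\leq s\leq t,
\end{equation}
with $C_2$ independent of $t$ and $c$.

Choose $T_2\geq1$ with $C_2(1+T_2)^{\kappa-3}<N$, and then take $c$ so large that (\ref{boot}) holds for $t=T_2$. If (\ref{boot}) holds for some $t\geq T_2$, then (\ref{n1}), (\ref{dlate}) and (\ref{rholate}) show that all its inequalities are strict at time $t$. Hence $T_{\max}=\infty$ and (\ref{boot}) holds for all $t$.

The upper bounds of the theorem now follow from Section \ref{finite} for $t\leq1$, and from (\ref{n2}) and (\ref{flate})--(\ref{rholate}) for $t\geq1$. Here we also use $f\leq2\bar f\leq16\|\fin\|_\infty$.

\emph{Step 5: the lower bound.} Let $\delta\lesssim c^{-2}$. Letting $c\to\infty$ in (\ref{rholate}) gives $\|\rho_\infty(t)\|_\infty\lesssim(1+t)^{-3}$. By conservation of mass, $\sup_\Sigma|X_\infty|$ cannot be $o(t)$. So there is $z_0$ with
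\[
\fin(z_0)>0,\qquad q:=\lim_{t\to\infty}V_\infty(t,z_0)\neq0 .
\]

Below, $o(1)$ denotes quantities which tend to zero as $\min\{t,c\}\to\infty$, uniformly on $\Sigma$. By (\ref{dlate}),
\[
|(X-tV)-(X_\infty-tV_\infty)|\lesssim c^{-2}\Big(1+\int_1^ts\,\theta(s)\,ds\Big)=tc^{-2}o(1).
\]
Moreover $P-V=(\gamma-1)V=\frac12c^{-2}|V_\infty|^2V_\infty+\cO(c^{-4})$. Hence the map $\Theta=Z(t)\circ Z_\infty(t)^{-1}$ sends a point $(x,p)\in\supp f_\infty(t)$ to a point $(x',p')$ with
\begin{equation}\label{shift}
|p'-p|\leq C_3c^{-2},\qquad(x'-tp')-(x-tp)=-\frac t{2c^2}\big(|p|^2p+o(1)\big).
\end{equation}
On the other hand, by (\ref{VPdecay}), Lemma \ref{ode} applies to the difference of two Newtonian characteristics. So there is $C_4$ such that any two points of $\supp f_\infty(t)$ satisfy
\begin{equation}\label{thin}
|(x'-tp')-(x-tp)|\leq C_4+\frac{|q|^3}{8C_3}\,t\,|p'-p| .
\end{equation}

We now iterate $\Theta$ at the fixed time $t$. Fix $B>8C_4/|q|^3$ and put $n=\lceil Bc^2/t\rceil$, so that $nc^{-2}=o(1)$. Let $\zeta_0=Z_\infty(t,z_0)$, and let $\zeta_{j+1}=\Theta(\zeta_j)$ as long as $\zeta_j=(x_j,p_j)$ lies in $\supp f_\infty(t)$.

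Suppose that $\zeta_0,\dots,\zeta_n$ all lie in this support. Then $p_j=q+o(1)$ by (\ref{shift}). For large $t$ and $c$, summing (\ref{shift}) and applying (\ref{thin}) gives
\[
\frac{|q|^3}4\,\frac{nt}{c^2}\leq|(x_n-tp_n)-(x_0-tp_0)|\leq C_4+\frac{|q|^3}8\,\frac{nt}{c^2}.
\]
This contradicts $nt/c^2\geq B$. Hence $f_\infty(t,\zeta_j)=0$ for some $j\leq n$.

Since $f(t,\Theta(\zeta))=m^4f_\infty(t,\zeta)$ and $m=1+\cO(c^{-2})$, each step of the iteration lowers the value of $f_\infty(t)$ by at most $\|f(t)-f_\infty(t)\|_\infty+\cO(c^{-2})$. Therefore
\[
\fin(z_0)\leq n\,\|f(t)-f_\infty(t)\|_\infty+o(1).
\]
As $1/n\gtrsim\min\{1,t/c^2\}$, this proves (\ref{twosided}) and completes the proof of Theorem \ref{T3}.\prfe

\end{document}
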